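\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\NID}{\mathrm{NID}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Siz}{\Sigma^{-1}}
\newcommand{\ptt}{\leq^{\mathrm{p}}_{\mathrm{tt}}}
\newcommand{\pT}{\leq^{\mathrm{p}}_{\mathrm{T}}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\title[Normalized Information Distance and the Halting Problem]
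{Normalized Information Distance and the Halting Problem in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the complexity of the normalized information distance up to
polynomial-time reductions. For every universal machine, it is equivalent to the
halting problem under polynomial-time truth-table reductions, and hence complete
for the polynomial level of the oscillation hierarchy. The same is true of
conditional Kolmogorov complexity, plain or prefix-free, although it is known to
fail for unconditional complexity. We also locate the precision at which
completeness is lost. Let $M$ be the larger of the complexities of the two
arguments. For $\alpha<1/2$, every function within $\alpha\log M/M$ of the
normalized information distance decides the halting problem in polynomial time.
For $\alpha>1/2$, some such function does not decide it within any computable
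time bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsubsection*{Normalized information distance}
Write $\K$ for prefix-free Kolmogorov complexity, and for binary strings $x$
and~$y$ put
\[
E(x,y)=\max\{\K(x|y),\K(y|x)\},\qquad M(x,y)=\max\{\K(x),\K(y)\}.
\]
The quotient $\NID(x,y)=E(x,y)/M(x,y)$ is the \emph{normalized information
distance}. The difficulty of computing it has been studied through a series of
nonapproximability results. Terwijn, Torenvliet and Vit\'anyi~\cite{TTV} proved
that it is not semicomputable from either side. Ambos-Spies, Merkle and
Terwijn~\cite{AMT} proved that it lies outside the oscillation hierarchy: no
computable approximation gets by with a constant number of changes of direction.
Bauwens and Blinnikov~\cite{BB} raised this lower bound to $\Omega(n/\log n)$ for
strings of length~$n$. These results exclude $\NID$ from certain classes. Here we
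identify the class for which it is complete.

Our first main result, Theorem~\ref{thm:tt}, says that $\NID$ and the halting
problem reduce to each other by polynomial-time truth-table reductions, whatever
universal machine is used to define~$\K$. In fact, for any computably enumerable
(c.e.) set, membership of a string $x$ of length $n$ can be read off from $O(n)$
values of $\NID$, whose arguments are prefixes of $x$ extended by a constant
number of bits. It follows that a set can be decided in polynomial time by
parallel queries to $\NID$ if and only if it has a computable approximation that
oscillates at most polynomially often. The proof also shows that conditional
complexity, plain or prefix-free, is equivalent to the halting problem in the
same sense.

It is customary to work with $\NID$ only up to errors of order $\log M/M$, which
arise, for example, when conditional complexities are replaced by differences of
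unconditional ones. Our second main result, Theorem~\ref{thm:threshold}, shows
that completeness breaks down inside this margin, at a sharp threshold. If
$\alpha<1/2$, then the halting problem is polynomial-time Turing reducible to
every function that differs from $\NID$ by at most $\alpha\log M/M$. If
$\alpha>1/2$, there is such a function to which it is not reducible within any
computable time bound.

\subsubsection*{Related work}
The distance $E$ is due to Bennett et al.~\cite{BGLVZ} and its normalization to
Li et al.~\cite{LCLMV}. For applications, in which $\K$ is replaced by a
compression program, see Cilibrasi and Vit\'anyi~\cite{CV}.

Kummer~\cite{Kummer} showed that the halting problem is truth-table reducible to
the set of strings that are random with respect to plain complexity~$\C$. The
results closest to ours are those of Muchnik and Positselsky~\cite{MP}. They
proved that the set of triples $(x,y,k)$ with $\K(x|y)\leq k$ is many-one complete
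for every universal machine, whereas for some universal machine unconditional
prefix-free complexity is not even truth-table complete. Neither completeness
proof yields an efficient reduction.

Efficient reductions to Kolmogorov complexity were taken up by Allender et
al.~\cite{ABK,ABKMR}, who reduced the halting problem to the random strings by
nonuniform circuits of polynomial size. For uniform reductions the known results
point the other way. The sets that are polynomial-time Turing reducible to the
$\K$-random strings for every universal machine include
$\mathrm{EXP}^{\mathrm{NP}}$~\cite{Hirahara}, but all lie in
$\mathrm{EXPSPACE}$~\cite{AFG,CDELM}. For plain complexity, Milovanov answered
questions of Allender by constructing one universal machine whose random strings
decide the halting problem in polynomial time~\cite{Mil1}, and another for which
not even the function $\C$ does~\cite{Mil2}. Theorem~\ref{thm:tt} and
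Corollary~\ref{cor:conditional} show that this dependence on the machine
disappears for $\NID$ and for conditional complexity.

From \cite{Kummer} and \cite{MP} we take the idea of coding information at places
where the universal machine has already spent many of its short programs. The
reductions given there wait for such places to appear, which takes an
uncontrolled amount of time. The new ingredients here are a coding procedure that
can be disturbed only a few times, and the use of the oracle itself to report the
disturbances. Growing a complex string with the help of an oracle, as in
Lemma~\ref{lem:complex}, follows an idea used in~\cite{ABKMR}. The negative half
of Theorem~\ref{thm:threshold} is a short deduction from~\cite{MP}.

\subsubsection*{Notation}
Strings are binary, $|x|$ is the length of $x$, $\lambda$ is the empty string, and
juxtaposition denotes concatenation. Logarithms are to base~$2$. The relations
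$\leq^+$ and $=^+$ hold up to an additive constant, and \emph{almost all} means
all but finitely many. With $W_0,W_1,\ldots$ the standard numbering of the c.e.\
sets, the \emph{halting problem} is
\[
H=\{1^e0x\colon x\in W_e\},
\]
so every c.e.\ set is reduced to $H$ by prefixing a fixed string. Polynomial-time
Turing reducibility is written $\pT$. Polynomial-time truth-table reducibility,
where all queries are computed before any is answered, is written~$\ptt$.

\subsubsection*{Prefix-free Kolmogorov complexity}
We fix an arbitrary universal prefix-free machine with conditions, where
\emph{universal} means only that it is optimal up to an additive constant. We put
$\K(x)=\K(x|\lambda)$ and let $\K_s$ be a computable approximation to $\K$ that is
nonincreasing in~$s$. The following facts can be found in \cite{DH,LV}. We have
$1\leq \K(x)\leq |x|+O(\log(|x|+2))$, and $\K(n)\leq\log n+O(\log\log n)$ for large
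numbers~$n$. By Kraft's inequality,
\begin{equation}\label{eq:kraft}
\text{for each $y$, at most $2^k$ strings $x$ satisfy $\K(x|y)\leq k$.}
\end{equation}
If a set of size at most $2^k$ can be enumerated given $z$, then each of its
members $x$ satisfies
\begin{equation}\label{eq:enum}
\K(x)\leq^+ k+\K(z,k).
\end{equation}
Let $y^*$ be the first shortest program for~$y$. Symmetry of information, together
with the fact that $y^*$ is computable from $y$ and $\K(y)$, gives
\begin{align}
\K(x,y)&=^+\K(y)+\K(x|y^*),\label{eq:symmetry}\\
\K(x|y^*)&\leq^+\K(x|y)\leq^+\K(x|y^*)+\K(\K(y)).\label{eq:star}
\end{align}
Finally, $\C(x|y)\leq^+\K(x|y)\leq^+2\,\C(x|y)$.

\subsubsection*{Outline}
Section~\ref{sec:reductions} relates polynomial-time reductions to oscillations.
Section~\ref{sec:basic} collects what we need about functions close to~$\NID$.
Section~\ref{sec:coding} describes the coding procedure on which both main
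results rest. These are proved in Sections~\ref{sec:tt} and~\ref{sec:threshold}.

\section{Efficient reductions and the oscillation hierarchy}\label{sec:reductions}

\subsubsection*{Functions as oracles}
The next definition fixes how a reduction accesses a function such as~$\NID$.

\begin{definition}
As an oracle, a real-valued function $G$ is identified with the set of all pairs
$(a,q)$ such that $q$ is rational and $G(a)\leq q$.
\end{definition}

\begin{proposition}\label{prop:upper}
Each of the functions $\NID$, $E$, $\K(\cdot|\cdot)$ and $\C(\cdot|\cdot)$ is
polynomial-time truth-table reducible to~$H$.
\end{proposition}

\begin{proof}
The relation $\K(x|y)\leq k$ is c.e., and $\K(x|y)=O(|x|+1)$. So linearly many
parallel queries to $H$ determine $\K(x|y)$, and likewise $\C(x|y)$. Four values
of $\K$ determine $E(x,y)$ and $\NID(x,y)$.
\end{proof}

\subsubsection*{Unbounded levels of the hierarchy}
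Restricted to sets, the levels of the oscillation hierarchy of~\cite{AMT} are
those of the difference hierarchy. We extend them by letting the number of
oscillations grow with the length of the argument.

\begin{definition}
For a function $g$ on the natural numbers, $\Siz_g$ is the class of all sets $A$
for which there is a computable $\{0,1\}$-valued function $f$ such that, for every
string $x$, we have $f(x,0)=0$ and $\lim_s f(x,s)=A(x)$, and
$f(x,s+1)\neq f(x,s)$ for at most $g(|x|)$ stages~$s$. The classes
$\Siz_{\mathrm{poly}}$ and $\Siz_{\mathrm{exp}}$ are the unions of the classes
$\Siz_g$ and $\Siz_{2^g}$, respectively, over all polynomials~$g$.
\end{definition}

The following is a time-bounded form of a standard fact.

\begin{proposition}\label{prop:levels}
A set $A$ is in $\Siz_{\mathrm{poly}}$ if and only if $A\ptt H$, and it is in
$\Siz_{\mathrm{exp}}$ if and only if $A\pT H$.
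\end{proposition}

\begin{proof}
Given $f$, the set of pairs $(x,i)$ such that $f(x,\cdot)$ changes at least $i$
times is c.e., and $A(x)$ is the parity of the largest such~$i$. This number is
found by parallel queries in the first case and by binary search in the second.

Conversely, run a clocked reduction with the part of $H$ enumerated by stage $s$
as its oracle. The outcome can change only when a potential query enters~$H$.
There are polynomially many potential queries for a truth-table reduction, and at
most $2^{g(|x|)}$, for some polynomial $g$, for a Turing reduction.
\end{proof}

\section{Some properties of estimates of $\NID$}\label{sec:basic}

\begin{definition}
Let $e$ be a nonnegative function on the positive integers. A real-valued function
$G$ is an \emph{estimate of $\NID$ with error~$e$} if for almost all pairs $(x,y)$
we have
\[
|G(x,y)-\NID(x,y)|\leq\frac{e(M)}{M},\qquad\text{where } M=M(x,y).
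\]
\end{definition}

No effectivity is required of~$G$. Only finitely many pairs have $M(x,y)$ below a
given bound, so only the values of $e$ at large arguments matter. We shall consider
constant errors and errors of the form $\alpha\log M$.

\begin{remark}\label{rem:round}
An estimate $G$ with such an error is bounded, because $E\leq^+M$. Hence
polynomially many parallel queries to $G$ yield the value $G(x,y)$ rounded up to a
multiple of $(|x|+|y|+1)^{-2}$. The rounded function is an estimate with error
$e+1$. At the price of this increase in the error, we may therefore assume that a
reduction obtains the exact values of~$G$.
\end{remark}

We shall evaluate estimates only at pairs in which the second string is a short
extension of the first. On such pairs the denominator of $\NID$ is nearly
independent of the extension.

\begin{lemma}\label{lem:extension}
Let $y$ be a string, let $t\geq2$, and let $u$ range over the strings of
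length~$t$. Then
\[
\K(y|yu)=O(\log t)\qquad\text{and}\qquad t\leq\max_u E(y,yu)\leq t+O(\log t).
\]
If $G$ is an estimate with error $e$, then for almost all pairs $(y,u)$ we have
\begin{equation}\label{eq:scaled}
|\K(y)\,G(y,yu)-E(y,yu)|\leq e(M)+O\Big(\frac{t\,(t+e(M))}{\K(y)}\Big),
\end{equation}
where $M=M(y,yu)$. The implied constants depend only on the universal machine.
\end{lemma}

\begin{proof}
We can compute $y$ from $yu$ and $t$, and $yu$ from $y$ and~$u$. This gives the
upper bounds in the first display. By~\eqref{eq:kraft}, some $u$ satisfies
$\K(yu|y)\geq t$.

Write $G$ and $E$ for the values at $(y,yu)$. We have $|MG-E|\leq e(M)$, and hence
$|G|=O((t+e(M))/\K(y))$. Since $\K(y)\leq M\leq\K(y)+O(t)$, replacing $MG$ by
$\K(y)G$ causes an additional error of at most $O(t)\,|G|$.
\end{proof}

\begin{lemma}\label{lem:complex}
Let $G$ be an estimate with error $\frac12\log M$ whose exact values are
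available. There is a polynomial-time algorithm with oracle $G$ that, on input
$1^N$ with $N$ large enough, outputs a string $w$ such that $N\leq|w|\leq2N$ and
$\K(w)\geq|w|/2$.
\end{lemma}

\begin{proof}
Suppose that $w$ has length $\ell$, where $\ell$ is large, and that
$\K(w)\geq\ell/2$. Let $t=10\lceil\log\ell\rceil$. Among the polynomially many
strings $u$ of length $t$, choose one that maximizes $G(w,wu)$.

For each of these strings we have $M(w,wu)\leq 2\ell$, so the right-hand side
of~\eqref{eq:scaled} is at most $\log\ell$. The chosen $u$ therefore satisfies
$E(w,wu)\geq t-2\log\ell$. As $\K(w|wu)=O(\log t)$, this means that
$\K(wu|w)\geq t-2\log\ell$. By \eqref{eq:symmetry} and~\eqref{eq:star},
\begin{align*}
\K(wu)&\geq\K(wu,w)-O(\log t)\\
&\geq\K(w)+\K(wu|w)-\K(\K(w))-O(\log t)\\
&\geq\K(w)+t-5\log\ell\;\geq\;|wu|/2.
\end{align*}
The algorithm starts with a fixed, sufficiently long string $w$ such that
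$\K(w)\geq|w|/2$, and extends it in this way until its length is at least~$N$.
\end{proof}

\section{Coding by conditional complexity}\label{sec:coding}

\subsubsection*{Balanced partitions}
We need to cut an affine space into equal parts without lowering the mean of a
given function by much on any part. The usual second moment argument does this.

\begin{lemma}\label{lem:balanced}
Let $V$ be an affine space of dimension $d$ over $\F$, and let
$h\colon V\to[0,W]$ have mean~$\mu$, where $W\geq1$. If $16W^2\leq2^{d-2b}$, then
$V$ can be partitioned into $2^b$ parallel affine subspaces of dimension $d-b$, on
each of which the mean of $h$ is at least $\mu-\frac14$.
\end{lemma}

\begin{proof}
Put $f=h-\mu$. Let $D$ be a linear subspace of codimension $b$ in the direction
space of $V$, and let $Q(D)$ be the sum, over the $2^b$ cosets of $D$ in $V$, of
the squared mean of $f$ on the coset. Then
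\[
Q(D)=2^b\,\mathbb{E}\,[f(z)f(z+t)],
\]
where $z\in V$ and $t\in D$ are independent and uniform.

Now choose $D$ uniformly at random as well. The event $t=0$ has probability
$2^{b-d}$, and in this case the product is at most~$W^2$. Conditioned on $t\neq0$,
the vector $t$ is uniform among all nonzero vectors and independent of~$z$.
Because $f$ sums to zero, the conditional expectation of the product is then
$-\mathbb{E}[f^2]/(2^d-1)\leq0$. So the expectation of $Q(D)$ is at most
$2^{2b-d}W^2\leq\frac1{16}$. The cosets of any $D$ with $Q(D)\leq\frac1{16}$ are as
required.
\end{proof}

\subsubsection*{The coding procedure}
Fix a string $v$ and numbers $m$, $b$ and $L$ such that
\begin{equation}\label{eq:parameters}
m\geq3,\qquad b\geq1,\qquad L\geq2^m(b+1).
\end{equation}
We identify $\{0,1\}^L$ with $\F^L$, and each number $j<2^m$ with its binary
expansion of length~$m$.

\begin{definition}
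A number $j<2^m$ is \emph{cheap at} $z\in\{0,1\}^L$ if $\K(vzj|vz)\leq m-3$. It is
\emph{cheap at $z$ by stage~$s$} if this holds with $\K_s$ in place of~$\K$.

A \emph{layout for round~$j$} is an injective affine map
$\psi\colon\F^b\times\F^d\to\F^L$, where $d=L-(j+1)b$. Its \emph{blocks} are the
pairwise disjoint sets $B_p=\psi(\{p\}\times\F^d)$ for $p\in\{0,1\}^b$.
\end{definition}

\begin{lemma}\label{lem:coding}
There is a procedure, effective uniformly in $v$, $m$, $b$ and $L$, that receives
stage by stage an enumeration of a set $S\subseteq\{0,1\}^b$ and acts as follows.
It passes through rounds $0,1,\ldots$, announces a layout at the start of each
round, and enumerates the graph of a partial function $\varphi$ from $\{0,1\}^L$
to $\{0,1\}^m$. Whatever enumeration it receives, there is a last round $j$, we
have $j<2^m$, and the blocks of the layout for this round satisfy the following
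for all~$p$.
\begin{enumerate}[\rm(i)]
\item If $p\in S$, then $\varphi(z)=j$ for all $z\in B_p$.
\item If $p\notin S$, then $j$ is cheap at no more than half of the points
of~$B_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the start of round $j$ the procedure holds an affine subspace $V_j$ of
dimension $L-jb$, where $V_0=\F^L$. Let $h_j(z)$ be the number of $i<j$ that are
cheap at $z$ by the stage at which round $j$ starts. We maintain two conditions,
both of which are trivial for $j=0$.
\begin{enumerate}[(a)]
\item At the start of round $j$, the function $\varphi$ is undefined on all
of~$V_j$.
\item The mean of $h_j$ on $V_j$ is at least $j/4$.
\end{enumerate}
By~\eqref{eq:kraft} we have $h_j\leq2^{m-3}$, so (b) implies
$j\leq2^{m-1}$. By~\eqref{eq:parameters}, the dimension of $V_j$ is then at least
$2^{m-1}b+2^m\geq2b+2m$. Thus Lemma~\ref{lem:balanced} applies to $V_j$ and $h_j$
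with $W=2^{m-3}$. The procedure finds such a partition by exhaustive search and
announces a layout whose blocks $B_p$ are its parts.

At each later stage $s$ of round $j$, the procedure does two things.
\begin{enumerate}[1.]
\item For every $p$ that has appeared in $S$, it sets $\varphi(z)=j$ for all
$z\in B_p$, unless it has done so already. By (a) and because the blocks are
disjoint, this contradicts no earlier definition.
\item It checks whether there is a $p$ that has not appeared in $S$ such that $j$
is cheap by stage $s$ at more than half of the points of~$B_p$. If so, it takes
the least such $p$, puts $V_{j+1}=B_p$, and starts round $j+1$.
\end{enumerate}
Suppose that round $j+1$ is started. Since $p$ has not appeared in $S$, no value of
$\varphi$ has been defined on $B_p$, which gives~(a). The mean of $h_j$ on $B_p$ is
at least $j/4-1/4$, and the index $j$ contributes more than $1/2$ to the mean of
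$h_{j+1}$. So the latter mean is at least $(j+1)/4$, which gives~(b).

It follows that there is a last round $j\leq2^{m-1}$. In this round, step~1 ensures
(i). Statement (ii) holds because otherwise step~2 would eventually start another
round.
\end{proof}

In order to use (i) and (ii), one has to know the last round and its layout. We
store this information in a small c.e.\ set. A layout is given by a matrix and a
vector, so it has a code of length $L(L+1)$, padded with zeros if necessary.

\begin{definition}\label{def:record}
The \emph{record} of a run of the procedure is the set of all pairs $(j,i)$ such
that round $j$ is reached and either $i=0$ or the $i$th bit of the code of the
layout for round $j$ is~$1$.
\end{definition}

The record is enumerated in the course of the run, and it determines the last round
and its layout. It is a subset of a fixed set of at most $2^m(L+1)^2$ pairs. If $m$
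is fixed and $L=2^m(b+1)$, this number is quadratic in $b$, while the set $S$
carries $2^b$ bits.

\section{$\NID$ is complete in polynomial time}\label{sec:tt}

The idea of the proof is as follows. A construction can report that an event has
occurred by giving some string a short description relative to some condition. The
universal machine may do the same of its own accord and thereby produce a false
report. As it has far more short programs at its disposal than any single
construction, it cannot be outbid. Lemma~\ref{lem:coding} shows that a large number
of events can nevertheless be reported reliably to a reader who knows the record,
and the record is itself just a small number of events.

We therefore place one copy of the coding procedure at each node of the full binary
tree, and let every copy report the records of its two children. A reader who knows
the record at one node can then descend from that node along any path. The queries
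needed for this depend only on the path, so they can all be asked in advance.

\begin{proposition}\label{prop:tree}
Let $A$ be a c.e.\ set. For every sufficiently large $m$ there is a number $L$ with
the following property. Let $T$ be a set of pairs $(y,u)$ with $|u|=m$ such that,
for almost all pairs of this form,
\begin{equation}\label{eq:test}
\K(yu|y)\leq\sqrt m\quad\Longrightarrow\quad(y,u)\in T\quad\Longrightarrow\quad
\K(yu|y)\leq m-3 .
\end{equation}
Then $A\ptt T$ by a reduction that, on input $x$, asks only about the pairs
$(vz,u)$ where $v$ is a prefix of $x$, $|z|=L$ and $|u|=m$.
\end{proposition}

\begin{proof}
Given $m\geq3$, let $b$ be the least positive number such that, with
$L=2^m(b+1)$, we have
\[
2^b\geq1+2\cdot2^m(L+1)^2 .
\]
We can then assign distinct names in $\{0,1\}^b$ to a symbol $\ast$ and to all
triples $(a,j,i)$, where $a$ is a bit and $(j,i)$ is a potential member of a
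record.

For every string $v$ we run the procedure of Lemma~\ref{lem:coding} with
parameters $v$, $m$, $b$ and $L$, beginning at stage~$|v|$. Let $R_v$ be its record
and $\varphi_v$ its partial function. The set $S_v$ that it receives is enumerated
by two rules.
\begin{enumerate}[1.]
\item The name of $\ast$ enters $S_v$ when $v$ has appeared in~$A$.
\item The name of $(a,j,i)$ enters $S_v$ when $(j,i)$ has appeared in $R_{va}$ at
an earlier stage.
\end{enumerate}
Only finitely many copies are active at each stage, and each refers only to earlier
stages of the others. So this is a single effective construction, uniform in~$m$.
Lemma~\ref{lem:coding} holds for every enumeration and hence applies to each copy.
By the two rules, $S_v$ determines $A(v)$, $R_{v0}$ and~$R_{v1}$.

A string $y=vz$ with $|z|=L$ determines $v$ and~$z$. Thus, given $m$ and $y$, we
can simulate the construction until $\varphi_v(z)$ is defined. This shows that
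$\varphi_v(z)=j$ implies
\begin{equation}\label{eq:verycheap}
\K(vzj|vz)\leq\K(m)+O(1),
\end{equation}
where the constant does not depend on~$m$. From now on let $m$ be so large that the
right-hand side is at most $\sqrt m$.

Given $T$, choose $n_0$ such that \eqref{eq:test} holds whenever $|y|\geq n_0$. Let
$|v|\geq n_0$, let $j$ be the last round of the copy at $v$, and let $B_p$ denote
the blocks of its last layout. We claim that
\begin{equation}\label{eq:decode}
p\in S_v\quad\Longleftrightarrow\quad(vz,j)\in T\text{ for all }z\in B_p .
\end{equation}
If $p\in S_v$, the right-hand side holds by Lemma~\ref{lem:coding}(i),
\eqref{eq:verycheap} and the first implication in~\eqref{eq:test}. If
$p\notin S_v$, then by Lemma~\ref{lem:coding}(ii) there is a point $z\in B_p$ at
which $j$ is not cheap, and $(vz,j)\notin T$ by the second implication.

The reduction contains, as a finite table, the values $A(v)$ for $|v|<n_0$ and the
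records $R_v$ for $|v|=n_0$. On an input $x$ of length at least $n_0$, it asks all
the queries listed in the proposition. It then visits the prefixes $v$ of $x$ in
order, starting with the one of length~$n_0$. On arriving at $v$ it knows $R_v$,
and hence $j$ and the blocks. From~\eqref{eq:decode} it obtains $S_v$, and thereby
the record of the next prefix. At $v=x$ it obtains $A(x)$. Each visit processes a
constant number of answers, so the running time is polynomial.
\end{proof}

\begin{theorem}\label{thm:tt}
Let $G$ be an estimate of $\NID$ with constant error. Then every c.e.\ set is
polynomial-time truth-table reducible to~$G$. On inputs of length $n$ the reduction
consults $G$ at $O(n)$ pairs of strings, and each of these strings is a prefix of
the input followed by a constant number of bits.

In particular, for every universal machine, $\NID$ and the halting problem are
equivalent under polynomial-time truth-table reductions.
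\end{theorem}

\begin{proof}
By Remark~\ref{rem:round} we may assume that exact values of $G$ are available.
Let the constant $a$ be its error. Given a c.e.\ set $A$, fix $m$ large enough for
Proposition~\ref{prop:tree} and for the inequalities below. With $u$ ranging over
the strings of length $m$, put
\[
g(y)=\max_u G(y,yu),\qquad T=\{(y,u)\colon 2\,G(y,yu)<g(y)\}.
\]
Since $m$ is fixed and only finitely many strings have complexity below any given
bound, \eqref{eq:scaled} shows that for almost all $y$ and all $u$ we have
\[
|\K(y)\,G(y,yu)-E(y,yu)|\leq a+1 .
\]
For such $y$, Lemma~\ref{lem:extension} yields
\[
m-a-1\leq\K(y)\,g(y)\leq m+O(\log m)+a+1 .
\]
If $\K(yu|y)\leq\sqrt m$, then also $E(y,yu)\leq\sqrt m$, because
$\K(y|yu)=O(\log m)$. Consequently
\[
2\,\K(y)\,G(y,yu)\leq2(\sqrt m+a+1)<m-a-1\leq\K(y)\,g(y),
\]
and $(y,u)$ is in~$T$. On the other hand, if $(y,u)$ is in $T$, then
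\[
\K(yu|y)\leq\tfrac12\K(y)\,g(y)+a+1\leq\tfrac m2+O(\log m)+2(a+1)\leq m-3 .
\]
So $T$ satisfies~\eqref{eq:test}. Each query to $T$ is answered by $2^m$ values of
$G$, and the first assertion follows from Proposition~\ref{prop:tree}. For the last
assertion, take $G=\NID$ and use Proposition~\ref{prop:upper}.
\end{proof}

\begin{corollary}\label{cor:levels}
For every universal machine and every set $A$, we have $A\ptt\NID$ if and only if
$A\in\Siz_{\mathrm{poly}}$, and $A\pT\NID$ if and only if
$A\in\Siz_{\mathrm{exp}}$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:tt} with Proposition~\ref{prop:levels}.
\end{proof}

\begin{corollary}\label{cor:conditional}
For every choice of the universal machines, each of the functions $E$,
$\K(\cdot|\cdot)$ and $\C(\cdot|\cdot)$ is equivalent to the halting problem under
polynomial-time truth-table reductions.
\end{corollary}

\begin{proof}
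For large $m$, each of the three conditions $E(y,yu)\leq m/3$, $\K(yu|y)\leq m/3$
and $\C(yu|y)\leq m/3$ defines a set $T$ that satisfies~\eqref{eq:test}. Now apply
Propositions~\ref{prop:tree} and~\ref{prop:upper}.
\end{proof}

\section{The precision needed for completeness}\label{sec:threshold}

Our second main result uses two theorems from the literature. The first is a
special case of the extractor construction of Guruswami, Umans and
Vadhan~\cite{GUV}.

\begin{theorem}[\cite{GUV}]\label{thm:guv}
For all $L\geq1$ and $N\geq2L$ there is a function
$\Ext\colon\{0,1\}^N\times\{0,1\}^r\to\{0,1\}^L$ with $r=O(\log N)$, uniformly
computable in time polynomial in $N$, that has the following property. If $w$ is
uniform in a set of at least $2^{2L}$ strings and $\sigma$ is uniform in
$\{0,1\}^r$ and independent of $w$, then $\Ext(w,\sigma)$ is within statistical
distance $\frac1{16}$ of the uniform distribution.
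\end{theorem}

The second is Theorem~2.7 of Muchnik and Positselsky~\cite{MP}; see~\cite{AFGexp}
for an exposition.

\begin{theorem}[\cite{MP}]\label{thm:mp}
There is a universal prefix-free machine, with unconditional complexity $\K'$, such
that $H$ is not truth-table reducible to $\{(x,k)\colon\K'(x)\leq k\}$.
\end{theorem}

We first explain where the threshold comes from. An estimate with error
$\alpha\log M$ can separate numerators near $0$ from numerators above $m$ only if
$m$ exceeds $2\alpha\log M$. The coding procedure may then need about $2^m$ rounds,
and each round uses up some of the $L$ dimensions. Since $M$ will be close to $L$,
there is enough room as long as $2\alpha<1$. The blocks are now too large to be
read in full, so the reduction samples them, using a complex string obtained from
the oracle. In the other direction, by~\eqref{eq:star} unconditional complexities
confine the numerator to an interval of width about $\log M$, and the midpoint of
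this interval is off by at most about $\frac12\log M$.

\begin{theorem}\label{thm:threshold}
Let $\alpha\geq0$ be a real number.
\begin{enumerate}[\rm(i)]
\item If $\alpha<\frac12$, then $H\pT G$ for every estimate $G$ of $\NID$ with
error $\alpha\log M$.
\item If $\alpha>\frac12$, then there is an estimate $G$ of $\NID$ with error
$\alpha\log M$ such that $H$ is not truth-table reducible to~$G$. In particular,
$H$ is not Turing reducible to $G$ within any computable time bound.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (ii). Take $\K'$ from Theorem~\ref{thm:mp} and put
\begin{align*}
M'(x,y)&=\max\{\K'(x),\K'(y)\},\\
E'(x,y)&=\K'(x,y)-\min\{\K'(x),\K'(y)\},
\end{align*}
and $G=(E'+\frac12\lfloor\log M'\rfloor)/M'$. Since $\K'=^+\K$, we have $M'=^+M$,
and \eqref{eq:symmetry} gives $E'(x,y)=^+\max\{\K(x|y^*),\K(y|x^*)\}$.
By~\eqref{eq:star}, for large $M$,
\[
E'-O(1)\leq E\leq E'+\log M+O(\log\log M).
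\]
The numerator of $G$ is $O(M)$, so replacing $M'$ by $M$ in the denominator changes
$G$ by $O(1/M)$. Hence $G$ is an estimate with error
$\frac12\log M+O(\log\log M)$, and thus also with error $\alpha\log M$.

Each value of $G$ is computed from three values of $\K'$, and these have computable
bounds. So $G$ is truth-table reducible to the set in Theorem~\ref{thm:mp}, and
therefore $H$ is not truth-table reducible to~$G$. Finally, a Turing reduction with
a computable time bound can be clocked so that it halts on every oracle, which
makes it a truth-table reduction.

\medskip
We turn to (i). By Remark~\ref{rem:round}, after a slight increase of $\alpha$ that
keeps it below $\frac12$, we may assume that exact values of $G$ are available.
Choose a rational $\gamma$ with $2\alpha<\gamma<1$, and an integer $c$ with
$c(1-\gamma)>1$. To each length $n$ we associate the parameters
\[
b=n,\qquad L=n^c,\qquad m=\lfloor\gamma\log L\rfloor .
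\]
Asymptotic notation refers to $n\to\infty$. We have $2^m(n+1)=o(L)$, so
\eqref{eq:parameters} holds from some $n$ on. For each such $n$ we run the
procedure of Lemma~\ref{lem:coding} with $v=\lambda$ and $S=H\cap\{0,1\}^n$. The
partial functions of these runs are defined on strings of different lengths, so
together they form one partial computable function~$\varphi$.

\begin{claim}\label{claim:record}
The record of the run for $n$ can be computed in time polynomial in $n$ by means of
queries to $H$ of length $O(\log n)$.
\end{claim}

\begin{proof}
The set of all triples $(n,j,i)$ such that $(j,i)$ is in the record of the run for
$n$ is c.e. For each $n$ there are polynomially many triples to be checked, and
written in binary they have length $O(\log n)$. Prefixing a fixed string turns them
into queries to~$H$.
\end{proof}

Now let $x$ be a string of length $n$, where $n$ is large. Let $j$ be the last
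round of the run for $n$, let $\psi$ be its layout, and let $B=B_x$. The dimension
$d$ of $B$ satisfies $L-2^mn\leq d\leq L$, so $d=(1-o(1))L$. Call a point $z\in B$
\emph{accepted} if
\[
G(z,zj)\leq\frac m{2L},
\]
and define
\[
Z_1=\{z\in B\colon\K(z)<d-4\},\qquad
Z_0=\{z\in B\colon j\text{ is cheap at }z\}.
\]

\begin{claim}\label{claim:gap}
If $x\in H$, then $Z_1$ has density at most $\frac1{16}$ in $B$, and every point of
$B\setminus Z_1$ is accepted. If $x\notin H$, then $Z_0$ has density at most
$\frac12$ in $B$, and no point of $B\setminus Z_0$ is accepted.
\end{claim}

\begin{proof}
The two densities are bounded by~\eqref{eq:kraft} and by
Lemma~\ref{lem:coding}(ii), respectively. For $z\in B$ write $M=M(z,zj)$. We always
have $M\leq(1+o(1))L$, and by the choice of $m$,
\[
\frac m{2L}=\Big(\frac\gamma2+o(1)\Big)\frac{\log L}L .
\]

Suppose that $x\in H$ and $z\in B\setminus Z_1$. Then $M\geq d-4=(1-o(1))L$. By
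Lemma~\ref{lem:coding}(i) we have $\varphi(z)=j$, so $\K(zj|z)=O(1)$. Together with
Lemma~\ref{lem:extension}, this gives $E(z,zj)=O(\log m)=o(\log L)$. Hence
\[
G(z,zj)\leq\frac{E(z,zj)+\alpha\log M}M\leq(\alpha+o(1))\frac{\log L}L,
\]
and $z$ is accepted because $\alpha<\gamma/2$.

Suppose that $x\notin H$ and $z\in B\setminus Z_0$. Then $E(z,zj)>m-3$, and hence
\[
G(z,zj)\geq\frac{m-3-\alpha\log M}M\geq(\gamma-\alpha-o(1))\frac{\log L}L .
\]
So $z$ is not accepted, because $\gamma-\alpha>\gamma/2$.
\end{proof}

By Lemma~\ref{lem:complex}, we can compute in polynomial time with oracle $G$ a
string $w$ whose length $N$ lies between $6L$ and $12L$ and which satisfies
$\K(w)\geq3L$. Take $\Ext$ and $r$ from Theorem~\ref{thm:guv} for these values of
$N$ and~$L$. For $w'\in\{0,1\}^N$ and $\sigma\in\{0,1\}^r$, let
\[
z(w',\sigma)=\psi(x,\rho),\quad\text{where $\rho$ consists of the first $d$ bits of
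$\Ext(w',\sigma)$.}
\]

\begin{claim}\label{claim:sample}
If $x\in H$, then $z(w,\sigma)$ is accepted for at least $\frac78$ of all~$\sigma$.
If $x\notin H$, then it is accepted for at most $\frac9{16}$ of all~$\sigma$.
\end{claim}

\begin{proof}
Let $(Z,\delta)$ be $(Z_1,\frac1{16})$ if $x\in H$, and $(Z_0,\frac12)$ otherwise.
Let $X$ be the set of all $w'\in\{0,1\}^N$ such that $z(w',\sigma)\in Z$ for more
than a fraction $\delta+\frac1{16}$ of all~$\sigma$. A uniform string $\rho$ yields
a uniform point $\psi(x,\rho)$ of $B$, which lies in $Z$ with probability at
most~$\delta$. So by Theorem~\ref{thm:guv} the set $X$ has fewer than $2^{2L}$
members.

Given $x$, $j$, $N$ and the bit $H(x)$, we can simulate the run for $n$ until it
announces the layout $\psi$ for round~$j$. We can then enumerate $Z$, and hence
also~$X$. Note that this does not involve~$G$. By~\eqref{eq:enum}, every member of
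$X$ has complexity at most $2L+n+O(\log L)$, which is less than~$3L$. Thus $w$ is
not in $X$, and the assertion follows from Claim~\ref{claim:gap}.
\end{proof}

We can now describe the reduction. Inputs $x$ shorter than some constant are
handled by a finite table. On any other input, it first computes the record as in
Claim~\ref{claim:record}, answering the queries to $H$ by recursive calls. It then
computes $w$ and the polynomially many points $z(w,\sigma)$, and declares $x$ to be
in $H$ if and only if at least $\frac34$ of them are accepted. We choose the table
so large that the claims apply beyond it and that recursive calls are made only on
shorter strings. By Claim~\ref{claim:sample} and induction on the length, the
answer is correct.

Let $\tau(n)$ be the maximal running time on inputs of length at most~$n$. There is
an integer $k$ such that for all large $n$ we have
\[
\tau(n)\leq n^k\big(1+\tau(k\lceil\log n\rceil)\big).
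\]
Since $1+(k\lceil\log n\rceil)^{k+1}\leq n$ for large $n$, induction gives
$\tau(n)=O(n^{k+1})$.
\end{proof}

\begin{remark}
The quotient $E'/M'$ in the proof of part~(ii) has the form of the compression
distance of~\cite{CV}, with the ideal compressor $\K'$ in place of a real one. It is
an estimate of $\NID$ with error $O(\log M)$, and the two are commonly identified.
Yet $\NID$ always decides the halting problem in polynomial time, whereas, by the
argument for part~(ii), $E'/M'$ does not decide it within any computable time
bound.
\end{remark}

Theorem~\ref{thm:threshold} says nothing about $\alpha=\frac12$. Moreover, its
reduction is adaptive, and we have no lower bound on the number of queries in
Theorem~\ref{thm:tt}.

\begin{question}
What is the largest error for which the halting problem is polynomial-time
truth-table reducible to every estimate of $\NID$? Is there a universal machine for
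which every polynomial-time reduction of the halting problem to $\NID$ has to
consult $\Omega(n)$ values?
\end{question}

\end{document}
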